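\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}
\newtheorem{remark}[thm]{Remark}

\def\N{{\mathbb N}}
\def\T{{\mathbb T}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\W{{\mathcal W}}
\def\K{{\mathcal K}}
\def\U{{\mathcal U}}
\def\OO{{\mathcal O}}
\def\FF{{\mathfrak F}}
\def\GG{{\mathfrak G}}
\def\PP{{\mathfrak P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

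\title[The space of localised wavelets]{The homotopy type of the space of\\localised wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer dilation matrix, we determine the weak homotopy type of the space of rapidly decaying orthonormal wavelets in $L^2(\R^n)$. Up to homotopy it fibres over a space of filter banks on vector bundles over $\T^n$, and the fibre is a product with one explicit factor for each periodic orbit of the dilation. We deduce an index theorem: in a stable range, the homotopy groups of the space of wavelets are the $K$-groups of Exel's crossed product of $C(\T^n)$ by the dilation. There are applications to band-limited and to compactly supported wavelets.
\end{abstract}

\maketitle

\section*{Introduction}

An orthonormal wavelet for a dilation matrix $A\in M_n(\Z)$ is a list of functions $f_1,\dots,f_N$ such that
\[
\big\{|\det A|^{j/2}f_l(A^jt-k):j\in\Z,\ k\in\Z^n,\ 1\leq l\leq N\big\}
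\]
is an orthonormal basis for $L^2(\R^n)$. It is \emph{localised} if all the norms $\|(1+|t|)^kf_l\|_2$ are finite, as they are for the wavelets of Haar, Meyer and Daubechies. These norms make the localised wavelets into a topological space $\W_N$.

Work of Lemari\'e-Rieusset \cite{Lem} and Auscher \cite{Aus} shows that well-behaved wavelets come from multi-resolution analyses whose initial spaces are described by vector bundles over $\T^n$. Packer and Rieffel \cite{PR2} discovered that these bundles can be non-trivial, and built a theory of \emph{projective multi-resolution analyses} around this fact. Larsen and Raeburn \cite{LR} then showed that the essential datum is an isometry from a Hilbert $C(\T^n)$-module $Y$ into $Y\otimes M_L$, where $M_L$ is the correspondence which Exel \cite{Exel} associates to the dilation. So a localised wavelet carries topological information, and one wants to know how much. When can one wavelet be deformed into another? More generally, what is the homotopy type of $\W_N$?

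The first question has been studied in one variable. Bonami, Durand and Weiss \cite{BDW} proved that the smooth dyadic filters which give orthonormal scaling functions form a connected set. Garrig\'os \cite{Gar} showed that localised dyadic wavelets on $\R$ are classified up to deformation by an integer, and Bratteli and Jorgensen \cite[Chapter~2]{BJ} developed an index theory for it, using the class of a polyphase matrix in $K_1(C(\T))$. We know of no classification for $n>1$, and of no computation of higher homotopy groups even for $n=1$. (The choice of topology matters: in the $L^2$-norm, the dyadic wavelets which have a scaling function form a connected set \cite{Wut}.)

Here we answer both questions for all $n$, $A$ and $N$. Let $q=|\det A|$, and let $\sigma$ be the endomorphism of $\T^n$ induced by the transpose of $A$. A localised wavelet determines a bundle $V$ of rank $r=N/(q-1)$ and a unitary $U:V\oplus\C^N\to\sigma_*V$ satisfying a low-pass condition. We call such data a \emph{filter bank}, and the space $\FF$ of filter banks is accessible to ordinary bundle theory. The difficulty is that not every filter bank comes from an orthonormal wavelet. In one variable the obstructions are Cohen's cycles \cite{Coh}; in several variables there are others, carried by infinite invariant sets \cite{LW}. Our main result says that homotopy theory does not see the latter at all, and that the cycles contribute independently of each other. Thus there is a homotopy fibration
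\[
\prod_\gamma F_\gamma\longrightarrow\W_N\longrightarrow\FF,
\]
in which $\gamma$ runs through the periodic orbits of $\sigma$, and $F_\gamma$ is a $(2N|\gamma|-2)$-connected space defined by finite-dimensional linear algebra (Theorem~\ref{main}). In particular, the pair $(V,U)$, taken up to isomorphism and homotopy, is a complete deformation invariant, and every pair occurs. For wavelets with one scaling function the answer can be written as a product of familiar spaces (Corollary~\ref{product}). For the dyadic wavelets on $\R$, for example, we find $\pi_2=\Z$ and $\pi_3=\Z\oplus\Z/2$.

The correspondence $M_L$ also defines a $C^*$-algebra, namely Exel's crossed product, whose $K$-theory was computed by Exel, an Huef and Raeburn \cite{EHR}. It turns out that this is where the invariants of wavelets live. We define an index and prove that it gives bijections
\[
\pi_k(\W_N)\cong K_{k+1}\big(C(\T^n)\rtimes_{\alpha,L}\N\big)\quad\text{for }0\leq k\leq 2r-\max(n,2)
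\]
(Theorem~\ref{index}). For $k=0$ this covers every wavelet in one or two variables. Thus the space of localised wavelets in the plane has finitely many components exactly when $\det A<0$. For $A=2I$, the Chern class studied by Packer and Rieffel is the only invariant.

Sections~\ref{bundles} and~\ref{banks} contain the analysis needed to identify $\W_N$, up to homotopy, with an open subset of $\FF$. We prove the main theorem in Section~\ref{orbits} and the index theorem in Section~\ref{secindex}. In Section~\ref{band} we show that every compact family of localised wavelets can be deformed to a band-limited family. When $N=q-1$, it follows that our results hold unchanged for Schwartz wavelets. In Section~\ref{compact} we use our invariants to decide which wavelets are limits of compactly supported ones; already for dilation by $2$ in $\R^3$ there are Schwartz wavelets with a scaling function which are not.

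\subsection*{Conventions} All eigenvalues of $A\in M_n(\Z)$ have modulus greater than $1$. We write $q=|\det A|$, $B=A^t$, $\T^n=\R^n/\Z^n$ and $\sigma(x)=Bx$ for $x\in\T^n$. We fix a Euclidean norm on $\R^n$ and $\kappa<1$ such that $|B^{-1}\xi|\leq\kappa|\xi|$. Inner products are linear in the second variable, and $v^*$ is the functional $\langle v,\cdot\rangle$.

Like \cite{PR2} and \cite{LR}, we work with Fourier transforms. Let $\Xi^\infty$ be the Fr\'echet space of smooth functions on $\R^n$ whose derivatives of all orders are in $L^2$. Put $(Df)(\xi)=q^{1/2}f(B\xi)$ and $\epsilon_k(\xi)=\exp(2\pi ik\cdot\xi)$. Then $\W_N$ is the space of $\psi\in(\Xi^\infty)^N$ for which $\{D^j(\psi_l\epsilon_k)\}$ is an orthonormal basis for $L^2(\R^n)$. We write $|\psi|^2=\sum_l|\psi_l|^2$.

Vector bundles are complex and Hermitian, $E(x)$ is the fibre of $E$ at $x$, and $\sigma_*E(x)=\bigoplus_{\sigma(y)=x}E(y)$; we apply $\sigma_*$ to bundle maps in the same way. We identify a subbundle with its projection, and extend maps on a subbundle by zero. Spaces of smooth subbundles and maps then carry the topology of uniform norm convergence of all derivatives. A square of spaces is a \emph{homotopy pullback} if it induces weak equivalences between the homotopy fibres of its vertical maps.

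\section{Localised wavelets and vector bundles}\label{bundles}

Let $H$ be the Hilbert bundle over $\T^n$ with fibres $H(x)=\ell^2(x+\Z^n)$, and let $\{\delta_\xi:\xi\in x+\Z^n\}$ be the usual basis. A local lift of $x$ to $\R^n$ identifies the fibres with $\ell^2(\Z^n)$, and the transition functions are constant, so we can differentiate sections. Restricting functions to cosets identifies $L^2(\R^n)$, the module $\Xi$ of \cite{PR2}, and $\Xi^\infty$ with the square-integrable, continuous and smooth sections of $H$.

We identify $\sigma_*H$ with $H$ by sending $\delta_\xi\in H(y)$ to $\delta_{B\xi}\in H(\sigma(y))$. Then $D^{-1}$ carries the sections of a subbundle $E\subset H$ onto those of $\sigma_*E$. For a smooth bundle map $R$, the map $\sigma_*^jR$ is locally a direct sum of maps $x\mapsto R(B^{-j}(x+k))$. So $\|\sigma^j_*R\|=\|R\|$, and
\begin{equation}\label{chain}
\|\partial^\nu(\sigma_*^jR)\|\leq C_\nu\,\kappa^j\max_{|\mu|=|\nu|}\|\partial^\mu R\|\quad\text{for every multi-index }\nu\neq0.
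\end{equation}

An \emph{initial bundle} is a smooth subbundle $V\subset H$ of finite rank such that $V\subset\sigma_*V$ and $\delta_0\in V(0)$. If $P$ is the projection on $V$, we write $d_V(\xi)=\langle\delta_\xi,P(\xi)\delta_\xi\rangle$. The next result is in the spirit of \cite{Lem,Aus} and \cite[\S3]{PR2}. We prove it because we assume no smoothness in time, and because we need the continuity.

\begin{prop}\label{initial}
\textnormal{(a)} For each $\psi\in\W_N$ there is an initial bundle $V_\psi$ such that $\psi_1,\dots,\psi_N$ is an orthonormal basis in each fibre of $\sigma_*V_\psi\ominus V_\psi$. Its rank is $N/(q-1)$, and $\psi\mapsto V_\psi$ is continuous.

\textnormal{(b)} Suppose that $V$ is an initial bundle, and that $\psi\in(\Xi^\infty)^N$ is an orthonormal basis in each fibre of $\sigma_*V\ominus V$. Then $\psi\in\W_N$ and $V=V_\psi$.
\end{prop}

\begin{proof}
(a) Since the $\psi_l\epsilon_k$ are orthonormal, the $\psi_l$ are orthonormal in each fibre. Let $Q_0$ be the projection on their span, and $Q_j=\sigma^j_*Q_0$ for $j\geq0$. The $Q_j(x)$ are mutually orthogonal for almost all $x$, and hence for all $x$. So $P(x):=1-\sum_{j\geq0}Q_j(x)$, with the sum converging strongly, is a projection, and $\sigma_*P=P+Q_0$. By \eqref{chain}, the series in
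\begin{equation}\label{Pseries}
P(x)=P(0)-\sum_{j\geq0}\big(Q_j(x)-Q_j(0)\big)\qquad(x\in\R^n)
\end{equation}
converges in norm, locally uniformly and with all its derivatives. Thus $P$ is smooth and has constant rank; let $V_\psi$ be its range. Orthonormal wavelets satisfy Calder\'on's formula $\sum_{j\in\Z}|\psi(B^j\xi)|^2=1$ almost everywhere \cite{Bow}, and so
\begin{equation}\label{diag}
d_{V_\psi}(\xi)=1-\sum_{j\geq0}|\psi(B^{-j}\xi)|^2=\sum_{j\geq1}|\psi(B^j\xi)|^2,
\end{equation}
where the first equality holds everywhere and the second almost everywhere. The rank is therefore $\int_{\R^n}d_{V_\psi}=N\sum_{j\geq1}q^{-j}=N/(q-1)$. The first equality forces $\psi(0)=0$, and then $\delta_0\in V_\psi(0)$.

Suppose that $\psi^{(i)}\to\psi$ in $\W_N$. By \eqref{chain}, the sums in \eqref{Pseries} converge with all derivatives, so it remains to consider $P^{(i)}(0)$. For $k,l\in\Z^n$ we have
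\[
|\langle\delta_k,Q^{(i)}_j(0)\delta_l\rangle|\leq|\psi^{(i)}(B^{-j}k)|\leq C\kappa^j|k|,
\]
and hence $P^{(i)}(0)\to P(0)$ weakly. These projections have the same finite rank $r$, so $\tr\big((P^{(i)}(0)-P(0))^2\big)=2r-2\tr(P^{(i)}(0)P(0))\to0$.

(b) Let $P$ be the projection on $V$. The increasing projections $\sigma^j_*P=P+Q_0+\dots+Q_{j-1}$ have diagonal entries $d_V(B^{-j}\xi)\to1$, and so converge strongly to $1$. This gives $P=1-\sum_jQ_j$, and it only remains to see that $D^jPD^{-j}\to0$ strongly on $L^2(\R^n)$ as $j\to\infty$. Let $f\in C_c(\R^n\setminus\{0\})$ have support $E$. A coset of $\Z^n$ meets $B^jE$ in $O(q^j)$ points, so the fibre norms of $D^{-j}f$ are bounded uniformly in $j$. Hence $\|PD^{-j}f\|^2\leq C\int_{B^jE}d_V$, which tends to $0$ because $d_V$ is integrable.
\end{proof}

So $\W_N$ is empty unless $q-1$ divides $N$, and from now on $N=r(q-1)$ with $r\geq1$.

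\section{Filter banks and scaling functions}\label{banks}

The unitaries $\delta_\xi\mapsto(t\mapsto\exp(2\pi i\xi\cdot t))$ smoothly identify $H$ with the trivial bundle whose fibre is $\K=L^2([0,1]^n)$, and we use this to compare vectors in different fibres.

A \emph{pointed bundle} $(V,e)$ is a smooth subbundle $V\subset H$ of rank $r$ together with a unit vector $e\in V(0)$. A \emph{filter bank} on $(V,e)$ is a smooth unitary
\[
U:V\oplus\C^N\to\sigma_*V\quad\text{such that}\quad U(0)e=e,
\]
where on the right $e$ lies in the summand $V(0)$ of $\sigma_*V(0)$. The components of $U$ are the low-pass filter $m(y):V(\sigma(y))\to V(y)$ and the high-pass filter $h(y):\C^N\to V(y)$. (When $V$ is a trivial line bundle, $q^{1/2}m$ is a filter in the sense of \cite{LR}.) We write $\PP$ for the space of pointed bundles, $\FF$ for the space of triples $(V,e,U)$, and $\FF(V,e)$ for the fibre of $\FF\to\PP$. A wavelet $\psi$ gives a filter bank $U_\psi$ on $(V_\psi,\delta_0)$ by $U_\psi(v,c)=v+\sum_lc_l\psi_l$, and Proposition~\ref{initial} says that the resulting map $\W_N\to\FF$ is continuous.

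To go back, we use the usual infinite product. For $\xi\in\R^n$, let
\[
M_k(\xi)=m(B^{-k}\xi)\cdots m(B^{-1}\xi):V(\xi)\to V(B^{-k}\xi).
\]

\begin{lemma}\label{scaling}
For every filter bank, the functionals $\phi(\xi):=\lim_ke^*M_k(\xi)$ exist, and satisfy $\phi(0)=e^*$ and $\phi(B\xi)=\phi(\xi)m(\xi)$. They depend continuously on the filter bank, locally uniformly in $\xi$. If $U\in\FF(V,e)$ depends smoothly on finitely many parameters, then $\phi$ is jointly smooth in $\xi$ and the parameters, and its derivatives depend continuously on the family.

The formula $\Phi(x)v=(\phi(\xi)v)_{\xi\in x+\Z^n}$ defines a smooth contraction $\Phi:V\to H$ with $\Phi=(\sigma_*\Phi)U|_V$, and each derivative of $\Phi$ is bounded locally uniformly on $\FF$.
\end{lemma}

\begin{proof}
The contraction $m(0)$ fixes $e$, so $e^*m(0)=e^*$. Hence
\[
e^*M_k(\xi)-e^*M_{k-1}(\xi)=\big(e^*m(B^{-k}\xi)-e^*\big)M_{k-1}(\xi)
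\]
is $O(\kappa^k)$, and its derivatives of order $c$ in $\xi$ and the parameters are $O(k^c\kappa^k)$. The constants are locally uniform, and this gives the assertions about $\phi$.

Given finitely many points $\xi$ of $x+\Z^n$, the points $B^{-k}\xi$ are distinct modulo $\Z^n$ for large $k$, and then $\sum_\xi\|M_k(\xi)v\|^2\leq\|v\|^2$. So $\Phi$ is a contraction, and the scaling equation for $\phi$ says that $\Phi=(\sigma_*\Phi)U|_V$. Now take $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $0$, and set $\Phi_0(x)v=(\chi(\xi)\langle e,v\rangle)_\xi$ and
\[
\Phi_k=(\sigma_*^k\Phi_0)(\sigma_*^{k-1}U|_V)\cdots(\sigma_*U|_V)(U|_V).
\]
All factors but the first are contractions, so \eqref{chain} and Leibniz's rule bound each derivative of $\Phi_k$ independently of $k$. The coordinates $\chi(B^{-k}\xi)e^*M_k(\xi)$ of $\Phi_k$ converge to those of $\Phi$. Thus for each smooth section $v$ of $V$, the function $\Phi v$ is a locally uniform limit of a bounded sequence in $\Xi^\infty$, and lies in $\Xi^\infty$ with the same bounds. Since $V$ has finite rank, the result follows.
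\end{proof}

We call a filter bank \emph{orthogonal} if every $\Phi(x)$ is injective, and write $\GG\subset\FF$ and $\GG(V,e)\subset\FF(V,e)$ for the orthogonal ones. The proof of the next lemma is the maximum principle for transfer operators; compare \cite{CR,DR}.

\begin{lemma}\label{orth}
If $U$ is orthogonal, then $\Phi$ is an isometry. The set $\GG$ is open in $\FF$, and $\Phi$ depends continuously on the point of $\GG$.
\end{lemma}

\begin{proof}
The operators $G=\Phi^*\Phi$ satisfy $G\leq1$, $G(0)e=e$ and $G(x)=\sum_{\sigma(y)=x}m(y)^*G(y)m(y)$. Let $\lambda$ be the least eigenvalue of any $G(x)$, with eigenvector $v\in V(x)$. Since $G-\lambda$ is positive and satisfies the same equation, it annihilates $M_k(\xi)v$ for all $k$ and all $\xi\in x+\Z^n$. Choose $\xi$ with $\phi(\xi)v\neq0$, and a limit point $w\in V(0)$ of $M_k(\xi)v$. Then $G(0)w=\lambda w$ and $\langle e,w\rangle\neq0$, so $\lambda=1$.

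Given $\eta\in(0,1)$, compactness now gives $R$ such that
\begin{equation}\label{tails}
\sum_{\xi\in x+\Z^n,\ |\xi|<R}|\phi(\xi)v|^2\geq(1-\eta)\|v\|^2\quad\text{for all $x$ and all $v\in V(x)$,}
\end{equation}
both for $U$ and for all nearby filter banks. So these are orthogonal, and $\Phi$ depends continuously on $U$ in the uniform norm. Interpolating with the bounds in Lemma~\ref{scaling} gives continuity of the derivatives.
\end{proof}

A smooth isometry $\iota:V\to H$ transports $(V,e,U)$ to $(\iota V,\iota e,(\sigma_*\iota)U(\iota^*\oplus1))$, and this preserves orthogonality. Any two continuous families $\iota,\iota'$ of such isometries are homotopic. Indeed, identify $\K$ with $L^2([0,1])$; shrinking the interval to its two halves gives strongly continuous paths $s_t,s_t'$ of isometries which start at $1$ and end with orthogonal ranges. Now follow $s_t\iota$, then $(\cos t)s_1\iota+(\sin t)s'_1\iota'$, and then $s'_{1-t}\iota'$. These paths are norm continuous, with all derivatives, because $\iota$, $\iota'$ and their derivatives have finite rank.

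\begin{prop}\label{WisG}
The map $\psi\mapsto(V_\psi,\delta_0,U_\psi)$ is a homotopy equivalence of $\W_N$ with $\GG$.
\end{prop}

\begin{proof}
If $U$ is orthogonal, then $\Phi e=\delta_0$ and $\Phi=(\sigma_*\Phi)U|_V$, so $\Phi V$ is an initial bundle. The columns of $(\sigma_*\Phi)U|_{\C^N}$ are an orthonormal basis for $\sigma_*(\Phi V)\ominus\Phi V$. By Proposition~\ref{initial}(b) and Lemma~\ref{orth}, we obtain a continuous map $\GG\to\W_N$, given explicitly by $\psi(B\xi)=\phi(\xi)h(\xi)$.

For the filter bank $U_\psi$ we have $\langle\delta_{B^{-k}\xi},M_k(\xi)v\rangle=v(\xi)$, and $\delta_{B^{-k}\xi}\to\delta_0$ in $\K$. Thus $\Phi$ is the inclusion of $V_\psi$ in $H$, $U_\psi$ is orthogonal, and $\W_N\to\GG\to\W_N$ is the identity. The other composite is transport along $\Phi$, which is homotopic to transport along the inclusion.
\end{proof}

Let $\Aut(V,e)$ be the group of smooth unitaries of $V$ which fix $e$, and let $\Emb(V)$ be the space of smooth isometries $V\to H$; we have just seen that $\Emb(V)$ is contractible. The map $\iota\mapsto(\iota V,\iota e)$ from $\Emb(V)$ to $\PP$ has local sections: take the polar part of the projection from $V$ to a nearby bundle, and adjust it near $0$ to match the vectors. It is therefore a principal $\Aut(V,e)$-bundle over an open and closed subset of $\PP$, and
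\begin{equation}\label{borel}
\FF=\bigsqcup_{[V]}\Emb(V)\times_{\Aut(V,e)}\FF(V,e),\qquad
\GG=\bigsqcup_{[V]}\Emb(V)\times_{\Aut(V,e)}\GG(V,e).
\end{equation}
Here $[V]$ runs through the isomorphism classes of bundles of rank $r$, with one $e$ chosen for each, and $g\in\Aut(V,e)$ acts by $U\mapsto(\sigma_*g)U(g^*\oplus1)$. So we need to understand $\GG(V,e)$.

\section{The contribution of the periodic orbits}\label{orbits}

Fix a pointed bundle $(V,e)$. The group $\U:=\Aut(\sigma_*V,e)$ acts freely and transitively on $\FF(V,e)$ by left multiplication. It is separable and completely metrisable, and each element near $1$ is $\exp a$ for a small smooth skew-adjoint $a$ with $a(0)e=0$. We write $\mathfrak u$ for the space of all such $a$, small or not.

For $x\neq0$ let $V'(x)=V(x)$ and $V''(x)=\sigma_*V(x)$; for $x=0$ take the orthogonal complements of $e$ in these spaces. Then $\dim V''(x)=\dim V'(x)+N$, and a filter bank restricts to an isometry $V'(x)\to V''(x)$. Let $\gamma=\{x_1,\dots,x_p\}$ be a periodic orbit of $\sigma$, with $\sigma(x_i)=x_{i+1}$ and $x_{p+1}=x_1$; we include $\gamma=\{0\}$. Let
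\[
X_\gamma=\prod_{x\in\gamma}\{\text{isometries }V'(x)\to V''(x)\}.
\]
This is a homogeneous space for the group $\Gamma_\gamma=\prod_{x\in\gamma}\mathrm U(V''(x))$. A point of $X_\gamma$ has components $m(x_i):V'(x_{i+1})\to V'(x_i)$, and we let $Z_\gamma$ be the closed set on which $m(x_1)\cdots m(x_p)$ has an eigenvalue of modulus one. Finally, $F_\gamma$ is the homotopy fibre of the inclusion $X_\gamma\setminus Z_\gamma\to X_\gamma$. For $\gamma\neq\{0\}$ it depends only on $r$, $N$ and $p$.

\begin{thm}\label{main}
Let $A$ be an integer dilation matrix and $N=r(q-1)$.

\textnormal{(a)} For every pointed bundle $(V,e)$, the $\Aut(V,e)$-equivariant square
\[
\begin{CD}
\GG(V,e)@>>>\prod_\gamma(X_\gamma\setminus Z_\gamma)\\
@VVV@VVV\\
\FF(V,e)@>>>\prod_\gamma X_\gamma
\end{CD}
\]
is a homotopy pullback. The products are over all periodic orbits of $\sigma$, and the horizontal maps are given by restriction.

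\textnormal{(b)} Every homotopy fibre of $\W_N\to\FF$ is weakly equivalent to $\prod_\gamma F_\gamma$, and $F_\gamma$ is $(2N|\gamma|-2)$-connected. In particular, $\pi_k(\W_N)\to\pi_k(\FF)$ is bijective for $0\leq k\leq2N-2$.
\end{thm}

Together with Proposition~\ref{WisG} and \eqref{borel}, part (a) determines the weak homotopy type of $\W_N$. The proof needs three lemmas.

\begin{lemma}\label{cycles}
An orthogonal filter bank does not restrict to a point of $Z_\gamma$. If $f:[0,1]^k\to X_\gamma$ is smooth and $k<2N|\gamma|$, then the set of $g\in\Gamma_\gamma$ for which the range of $gf$ meets $Z_\gamma$ is closed and nowhere dense.
\end{lemma}

\begin{proof}
Let $v\in V'(x_1)$ be an eigenvector of $m(x_1)\cdots m(x_p)$ for an eigenvalue of modulus one. No norm is lost as $v$ travels round $\gamma$, so $M_k(\xi)v$ vanishes unless $B^{-k}\xi$ represents a point of $\gamma$, in which case it lies in $V'$. Since $B^{-k}\xi\to0$, we get $\Phi(x_1)v=0$.

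The same observation shows that a point lies in $Z_\gamma$ exactly when there are lines $\ell_i\subset V'(x_i)$ such that the isometry at $x_{i+1}$ maps $\ell_{i+1}$ onto $\ell_i\subset V''(x_{i+1})$. If $s=\dim V'(x_i)$, the lines depend on $2p(s-1)$ real parameters, and for given lines the condition has codimension $2p(s+N-1)$. So $Z_\gamma$ is empty (when $s=0$) or is the smooth image of a compact manifold $\tilde Z$ of dimension $\dim X_\gamma-2Np$. Because $\Gamma_\gamma$ acts transitively, the triples $(g,t,z)$ for which $gf(t)$ is the image of $z\in\tilde Z$ form a compact manifold (with corners) of dimension $\dim\Gamma_\gamma+k-2Np$. Its projection to $\Gamma_\gamma$ is compact and null.
\end{proof}

Let $Z_\infty\subset\FF(V,e)$ be the set of filter banks which are not orthogonal, and yet restrict to no $Z_\gamma$. We shall show that $Z_\infty$ has infinite codimension. Let $\Sigma$ be the manifold of pairs $(x,v)$ with $x\in\R^n$ and $v$ a unit vector in $V(x)$. Fix an orthonormal basis for $\K$. A \emph{test function} is one of the countably many functions on $\FF(V,e)\times\Sigma$ of the form
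\[
(U,x,v)\mapsto\phi(x+k)v\qquad\text{or}\qquad(U,x,v)\mapsto\langle w,M_j(x+k)v\rangle,
\]
where $k\in\Z^n$, $j\geq1$ and $w$ is a basis vector. For an $M$-tuple $f$ of test functions, we call $(U,x,v)$ a \emph{regular zero} if $f(U,x,v)=0$ and the derivative at $0$ of $a\mapsto f((\exp a)U,x,v)$ maps $\mathfrak u$ onto $\C^M$.

\begin{lemma}\label{tree}
For each $U\in Z_\infty$ there exists $(x,v)\in\Sigma$ such that, for every $M$, $(U,x,v)$ is a regular zero of some $M$-tuple of test functions.
\end{lemma}

\begin{proof}
Choose $v\neq0$ with $\Phi(x)v=0$, and note that then $\Phi(y)m(y)v=0$ whenever $\sigma(y)=x$. We can assume that $x$ is not periodic. For suppose that $x$ lies on a periodic orbit $\gamma$. Then $v\in V'(x)$, because $\phi(0)=e^*$. The product round $\gamma$ has spectral radius less than $1$, so $v$ loses norm as it travels backwards round $\gamma$. It therefore produces a non-zero vector in $\ker\Phi(y)$ for some $y\in\sigma^{-1}(\gamma)\setminus\gamma$, and such a $y$ is not periodic.

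Now the sets $\sigma^{-j}(x)$ for $j\geq0$ are disjoint. We view their points as the nodes of a tree, in which $y$ is a child of $\sigma(y)$. Put $v_x=v$ and $v_y=m(y)v_{\sigma(y)}$, so that $\Phi(y)v_y=0$ for every node, and say that $y$ is \emph{alive} if $v_y\neq0$. Since $U$ is isometric, every living node has a living child. Let $\Omega$ be a closed ball about $0$, which we also view in $\T^n$. We take it so small that $\phi(y)\neq0$ for $y\in\Omega$, and that for $z\in\Omega$ the only point of $\sigma^{-1}(z)\cap\Omega$ is $B^{-1}z$.

We claim that infinitely many living nodes lie outside $\Omega$. If not, there is a living node $z\in\Omega$ whose only living descendants are the $B^{-k}z$. The vectors $v_{B^{-k}z}$ then have constant norm. A limit point $w\in V(0)$ is non-zero, and satisfies $\|m(0)^jw\|=\|w\|$ for all $j$ and $\langle e,w\rangle=\phi(z)v_z=0$. This puts the restriction of $U$ in $Z_{\{0\}}$, which is a contradiction.

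Given a living node outside $\Omega$, lift it to $\zeta\in\R^n$, and follow the nodes $B^{-j}\zeta$ until they first enter $\Omega$. Let $z$ be the last living node before entry, and let $y$ be the next node. Then $z\notin\Omega$, and either $v_y=0$, or $y\in\Omega$ and $\phi(y)v_y=0$. In both cases there is a non-zero functional $\lambda$ on $\sigma_*V(z)$ such that
\begin{equation}\label{test}
\lambda(U(z)v_z)=0.
\end{equation}
Namely, we project on $V(y)$, and apply either $w^*$ for a basis vector $w$ which is not orthogonal to $V(y)$, or $\phi(y)$. Every lift of $y$ has the form $B^{-j}(x+k)$, where $j$ is the depth of $y$, so the left side of \eqref{test} is the value of a test function. That value depends only on the values of $U$ at $z$, at the ancestors of $z$, and on $\Omega$.

By the claim, we obtain nodes $z$ of arbitrarily large depth. Choose $z_1,\dots,z_M$ of strictly increasing depths, with test functions $f_i$ and functionals $\lambda_i$. Let $a\in\mathfrak u$ be supported in a neighbourhood of $z_i$ which misses $\Omega$ and all other nodes of no greater depth. Replacing $U$ by $(\exp a)U$ does not change $f_1,\dots,f_{i-1}$, $v_{z_i}$ or $\lambda_i$, and the derivative of $f_i$ in the direction $a$ is $\lambda_i(a(z_i)b)$, where $b=U(z_i)v_{z_i}\neq0$. Now $a(z_i)b$ can be any vector orthogonal to $b$, and $\lambda_i(b)=0$, so this derivative takes every complex value. The derivative of $(f_1,\dots,f_M)$ in these directions is thus triangular with surjective diagonal entries.
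\end{proof}

\begin{lemma}\label{meagre}
Let $\{U_t:t\in\R^k\}$ be a smooth family in $\FF(V,e)$. Then the set of $u\in\U$ such that $uU_t\in Z_\infty$ for some $t$ is meagre.
\end{lemma}

\begin{proof}
Fix $M$ with $2M>k+\dim\Sigma$, and an $M$-tuple $f$ of test functions. By Lemma~\ref{tree}, it suffices to show that the set of $(u,t,s)\in\U\times\R^k\times\Sigma$ for which $(uU_t,s)$ is a regular zero of $f$ has meagre projection in $\U$.

At a point of this set, the derivative is already surjective on a finite-dimensional subspace $\mathfrak a\subset\mathfrak u$. By Lemma~\ref{scaling}, it remains surjective on $\mathfrak a$ throughout an open set containing a neighbourhood $O\times C$ of the point, with $O\subset\U$ closed and $C\subset\R^k\times\Sigma$ compact. The set
\[
E=\{u\in O:f(uU_t,s)=0\text{ for some }(t,s)\in C\}
\]
is closed. For $u\in O$, the smooth map $(a,t,s)\mapsto f((\exp a)uU_t,s)$ is a submersion near $\{0\}\times C$. Its zero set there is a manifold of dimension less than $\dim\mathfrak a$, and so projects to a null subset of $\mathfrak a$. Hence there are arbitrarily small $a$ with $(\exp a)u\notin E$, and $E$ is nowhere dense. Since $\U\times\R^k\times\Sigma$ is second countable, countably many of the neighbourhoods $O\times C$ cover the set in question.
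\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{cycles} and smooth approximation show that the pair $(X_\gamma,X_\gamma\setminus Z_\gamma)$ is $(2N|\gamma|-1)$-connected, so $F_\gamma$ is $(2N|\gamma|-2)$-connected.

There are finitely many orbits of length at most $p$. The evaluation map from $\U$ to $\prod_{|\gamma|\leq p}\Gamma_\gamma$ is onto and has local sections, as one sees by exponentiating bump functions. So it is open, and the equivariant map $\FF(V,e)\to\prod_{|\gamma|\leq p}X_\gamma$ is a fibre bundle. Let $\GG_p$ be the preimage of $\prod_{|\gamma|\leq p}(X_\gamma\setminus Z_\gamma)$. It is open and contains $\GG(V,e)$, and the homotopy fibres of $\GG_p\to\FF(V,e)$ map to $\prod_{|\gamma|\leq p}F_\gamma$ by weak equivalences.

We claim that $(\GG_p,\GG(V,e))$ is $(2N(p+1)-1)$-connected. Let $k<2N(p+1)$, and let $t\mapsto U_t$ map $[0,1]^k$ into $\GG_p$ and its boundary into $\GG(V,e)$. Both sets are open. After extending the family to $\R^k$, convolving in $t$ and taking polar parts, we may therefore assume that it is smooth; these operations preserve the condition $U(0)e=e$. By Lemma~\ref{cycles}, for each $\gamma$ with $|\gamma|>p$ the set of $u\in\U$ such that some $uU_t$, $t\in[0,1]^k$, restricts to $Z_\gamma$ is nowhere dense. By Lemma~\ref{meagre} and Baire's theorem, there are arbitrarily small $a\in\mathfrak u$ such that $(\exp a)U_t$ avoids $Z_\infty$ and all these $Z_\gamma$. For small $a$, the homotopy $(\exp sa)U_t$, $0\leq s\leq1$, keeps the cube in $\GG_p$ and its boundary in $\GG(V,e)$. It ends in $\GG(V,e)$ by the definition of $Z_\infty$, and the claim follows.

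Thus for fixed $k$ and large $p$, the map from a homotopy fibre of $\GG(V,e)\to\FF(V,e)$ to $\prod_{|\gamma|\leq p}F_\gamma$ is bijective on $\pi_k$, and the other factors $F_\gamma$ are $k$-connected. This proves (a). By \eqref{borel}, $\GG\to\FF$ is a map of fibre bundles over $\PP$, and so has the same homotopy fibres as the maps $\GG(V,e)\to\FF(V,e)$. Now (b) follows from (a) and Proposition~\ref{WisG}.
\end{proof}

\begin{cor}\label{components}
Two wavelets $\psi,\psi'\in\W_N$ are joined by a path in $\W_N$ if and only if there is a unitary $g:V_\psi\to V_{\psi'}$ such that $(\sigma_*g)U_\psi(g^*\oplus1)$ is homotopic to $U_{\psi'}$ through unitaries. Every unitary $V\oplus\C^N\to\sigma_*V$ is equivalent in this sense to some $U_\psi$. The path components of $\W_N$ are open.
\end{cor}

\begin{proof}
We have $\pi_0(\W_N)=\pi_0(\FF)$, and $\FF$ is locally path connected. In view of \eqref{borel}, we only need to see that $e$ can be ignored. The map $U\mapsto U(0)e$ fibres the space of all unitaries over the simply connected sphere $S^{2qr-1}$ with fibre $\FF(V,e)$. Similarly, $g\mapsto g(0)e$ fibres the unitary group of $V$ over the connected sphere $S^{2r-1}$ with fibre $\Aut(V,e)$.
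\end{proof}

If $V$ is trivial, then so is $\sigma_*V$: as in \cite[Proposition~1]{PR1}, multiply a basis for $V$ by the functions $q^{-1/2}\epsilon_k$, where $k$ runs through coset representatives for $\Z^n/A\Z^n$. So $\W_N$ is not empty. When $V$ is a trivial line bundle, we can make Theorem~\ref{main} completely explicit. We write $F^{*p}$ for the join of $p$ copies of $F$.

\begin{cor}\label{product}
The space of pairs $(\phi,\psi)$, in which $\psi\in\W_{q-1}$ and $\phi$ is a smooth unit section of $V_\psi$ with $\phi(0)=1$, is weakly equivalent to
\[
\mathrm U(q-1)\times\Map_*(\T^n,\mathrm U(q))\times\prod_{\gamma\neq\{0\}}\big(S^{2q-3}\times\Omega S^{2q-1}\big)^{*|\gamma|},
\]
where $\Map_*$ denotes based maps and $\Omega S^{2q-1}$ is the loop space.
\end{cor}

\begin{proof}
The constructions in Proposition~\ref{WisG} identify the space of pairs with $\GG(V,e)$ for a trivial line bundle $V$. The space $\FF(V,e)\cong\U$ gives the first two factors. For $x\neq0$, the restriction map from $\FF(V,e)$ to the unit sphere of $\sigma_*V(x)$ is null-homotopic, as we see by moving $x$ to $0$. So the homotopy pullback is $\FF(V,e)\times\prod_\gamma F_\gamma$.

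Here $F_{\{0\}}$ is a point. Otherwise $X_\gamma=(S^{2q-1})^p$, and $Z_\gamma$ is a product of $p$ great circles. Let $\Pi$ be the contractible space of based paths in $S^{2q-1}$, and $F$ the open set of those which end off the circle. The complement of the circle is equivalent to $S^{2q-3}$ and contracts in $S^{2q-1}$, so $F\simeq S^{2q-3}\times\Omega S^{2q-1}$. Finally, $F_\gamma$ is the set of points of $\Pi^p$ with at least one coordinate in $F$, and this union of open sets is weakly equivalent to $F^{*p}$.
\end{proof}

\begin{example}
For dilation by $2$ on $\R$ every $V_\psi$ is trivial, and $\phi$ is determined by $\psi$ up to the group of smooth based maps $\T\to\T$, whose components are contractible. Since $S^1\times\Omega S^3\simeq\Omega S^2$, we get
\[
\pi_k(\W_1)\cong\pi_{k+1}(S^3)\oplus\bigoplus_{\gamma\neq\{0\}}\pi_k\big((\Omega S^2)^{*|\gamma|}\big)\quad\text{for }k\geq2.
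\]
The doubling map has no non-zero fixed point, and one orbit of length two. So $\pi_2(\W_1)=\Z$ and $\pi_3(\W_1)=\Z/2\oplus\Z$, where the last summand comes from the orbit $\{1/3,2/3\}$.
\end{example}

\section{An index in the $K$-theory of Exel's crossed product}\label{secindex}

Let $\alpha(f)=f\circ\sigma$ and $L(f)(x)=q^{-1}\sum_{\sigma(y)=x}f(y)$, and let $M_L$ be the associated correspondence over $C(\T^n)$. We use the same letter for a bundle and its module of continuous sections. Then Lemmas~3.2 and~3.3 of \cite{LR} identify $V\otimes M_L$ with $\sigma_*V$, after rescaling by $q^{1/2}$. We write $\sigma_!$ for the induced endomorphism of $K_*(C(\T^n))$.

We need the following facts from \cite[\S\S2--3]{EHR}. The crossed product $\OO:=C(\T^n)\rtimes_{\alpha,L}\N$ is the Cuntz--Pimsner algebra of $M_L$. An orthonormal basis for $M_L$ gives isometries $s_1,\dots,s_q$ in the Toeplitz algebra $\mathcal T$ of $M_L$. The projection $p_0=1-\sum s_is_i^*$ commutes with $C(\T^n)$ and generates the kernel of $\mathcal T\to\OO$, and $f\mapsto fp_0$ identifies the $K$-theory of $C(\T^n)$ with that of the kernel. With this identification, the boundary map $\partial$ fits into an exact sequence
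\begin{equation}\label{six}
K_i(C(\T^n))\xrightarrow{1-\sigma_!}K_i(C(\T^n))\xrightarrow{j_*}K_i(\OO)\xrightarrow{\partial}K_{i-1}(C(\T^n))\xrightarrow{1-\sigma_!}K_{i-1}(C(\T^n)),
\end{equation}
where $j$ is the inclusion.

Write $\tilde V=V\otimes_{C(\T^n)}\OO$. Multiplication is a unitary from $M_L\otimes\OO$ onto $\OO$, and so identifies $(\sigma_*V)^\sim$ with $\tilde V$. A filter bank therefore gives a unitary $\tilde U:\tilde V\oplus\OO^N\to\tilde V$. For two filter banks $U_0$ and $U_1$, on bundles $V_0$ and $V_1$, we define $\ind(U_0,U_1)\in K_1(\OO)$ to be the class of the unitary
\begin{equation}\label{defind}
\big(\tilde U_0(v_0,c),v_1\big)\longmapsto\big(v_0,\tilde U_1(v_1,c)\big)
\end{equation}
on the finitely generated projective module $\tilde V_0\oplus\tilde V_1$. For wavelets we write $\ind(\psi,\psi')=\ind(U_\psi,U_{\psi'})$.

The same formula applies to families over a compact space $Y$, and gives a class in $K_1(C(Y)\otimes\OO)$ which is natural in $Y$ and homotopy invariant. Taking $Y=S^k$ and the first family constant, we obtain maps $\ind(\psi,\cdot):\pi_k(\W_N,\psi)\to K_{k+1}(\OO)$. By naturality they are homomorphisms for $k\geq1$.

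\begin{thm}\label{index}
Suppose that $\psi\in\W_N$ and $0\leq k\leq2r-\max(n,2)$. Then
\[
\ind(\psi,\cdot):\pi_k(\W_N,\psi)\to K_{k+1}\big(C(\T^n)\rtimes_{\alpha,L}\N\big)
\]
is bijective. In particular, if $n\leq2r$, then $\psi$ and $\psi'$ are joined by a path in $\W_N$ if and only if $\ind(\psi,\psi')=0$.
\end{thm}

\begin{lemma}\label{props}
The index has the following properties, also for families.

\textnormal{(a)} $\ind(U,U)=0$.

\textnormal{(b)} $\ind(U_0,U_1u)=\ind(U_0,U_1)+j_*[u]$ for $u\in\Aut(V_1\oplus\C^N,e)$.

\textnormal{(c)} $\partial\ind(U_0,U_1)=\pm([V_1]-[V_0])$, with a sign depending only on conventions.
\end{lemma}

\begin{proof}
When $U_0=U_1$, the composite of \eqref{defind} with the flip is an involution. So \eqref{defind} is a product of two self-adjoint unitaries, which gives (a). Replacing $U_1$ by $U_1u$ multiplies \eqref{defind} by a conjugate of $1\oplus u$, which gives (b). For (c), observe that multiplication $M_L\otimes\mathcal T\to\mathcal T$ is an isometry whose range has complement $p_0\mathcal T$. So over $\mathcal T$, the formula \eqref{defind} defines a partial isometry with kernel $V_0\otimes p_0\mathcal T$ and cokernel $V_1\otimes p_0\mathcal T$. It lifts our unitary, and (c) is the usual formula for the boundary map.
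\end{proof}

\begin{proof}[Proof of Theorem~\ref{index}]
Since $k\leq2r-2\leq2N-2$, Theorem~\ref{main} allows us to replace $\W_N$ by $\FF$. Let $(V,e,U)$ be the filter bank of $\psi$.

The map $B\mathrm U(s)\to B\mathrm U$ is $(2s+1)$-connected. So when $n\leq2s$, the bundles of rank $s$ over $\T^n$ correspond bijectively to the classes of rank $s$ in $K_0(C(\T^n))$. For the same reason, if $E$ has rank $s$, the map from $\pi_i$ of the unitary group of $E$ to $K_{i+1}(C(\T^n))$ is bijective for $i<2s-n$ and onto for $i=2s-n$. That group fibres over $S^{2s-1}$ with fibre $\Aut(E,e)$, and hence
\begin{equation}\label{stable}
\pi_i(\Aut(E,e))\to K_{i+1}(C(\T^n))
\end{equation}
is bijective for $i<2s-\max(n,2)$ and onto when equality holds.

We identify $\FF(V,e)$ with $\Aut(V\oplus\C^N,e)$ by $Uu\leftrightarrow u$. The orbit map from $\Aut(V,e)$ becomes $g\mapsto U^*(\sigma_*g)U(g^*\oplus1)$, which induces $\sigma_!-1$ in $K$-theory. For $k\geq1$, \eqref{borel} gives an exact sequence
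\[
\pi_k\Aut(V,e)\to\pi_k\FF(V,e)\to\pi_k\FF\to\pi_{k-1}\Aut(V,e)\to\pi_{k-1}\FF(V,e).
\]
We map it to \eqref{six}, with $i=k+1$, using the index in the middle and \eqref{stable} elsewhere. We have just seen that the outer squares commute up to sign. The second square commutes by parts (a) and (b) of Lemma~\ref{props}. The third commutes up to sign by part (c), because the connecting map sends a bundle over $S^k\times\T^n$ to its clutching function. The first vertical map is onto, and the second, fourth and fifth are bijective, since $V\oplus\C^N$ has rank $qr>r$. So the five lemma applies.

Now let $k=0$, so that $n\leq2r$. A bundle $V_1$ of rank $r$ carries a filter bank exactly when $\sigma_![V_1]=[V_1]+N$, that is, when $[V_1]-[V]\in\ker(1-\sigma_!)$. Every element of this kernel has rank $0$, and so arises from exactly one isomorphism class $V_1$. The components of $\FF$ lying over this class are the orbits of $\pi_0\Aut(V_1,e)$ in $\pi_0\FF(V_1,e)$. By \eqref{stable}, they are permuted freely and transitively by the cokernel of $1-\sigma_!$ on $K_1(C(\T^n))$. By Lemma~\ref{props} and \eqref{six}, the index maps them bijectively onto the corresponding fibre of $\partial$.
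\end{proof}

\begin{cor}\label{count}
Suppose that $n\leq2r$. Then $\pi_0(\W_N)$ is in bijection with
\[
\bigoplus_{i\text{ odd}}\coker\big(1-q(\Lambda^iA)^{-1}:\Lambda^i\Z^n\to\Lambda^i\Z^n\big),
\]
with an extra summand $\Z$ if $n$ is even and $\det A>0$. It is finite if and only if $\det A<0$.
\end{cor}

\begin{proof}
We follow the computation of $K_1(\OO)$ in \cite{EHR}. We have $K_*(C(\T^n))=\Lambda^*\Z^n$ and $\alpha_*=\Lambda^*A$. Since $M_L$ is free of rank $q$, we have $\sigma_!\alpha_*=q$, and so $\sigma_!=q(\Lambda^iA)^{-1}$ on $\Lambda^i\Z^n$. For $i<n$ its eigenvalues have modulus greater than $1$, and for $i=n$ it is the sign of $\det A$. Now use \eqref{six}.
\end{proof}

\begin{examples}
When $n\leq2$, the corollary applies for every $r$. For $n=1$ and $A=q$ the components are labelled by $\Z$, in agreement with \cite{Gar,BJ}; for $A=-q$ there are only two.

For $n=2$ the cokernel has order $|q-\tr A+\operatorname{sign}\det A|$, and the extra summand is the Chern class of $V_\psi$. For $A=2I$ the cokernel is trivial. So two localised dyadic wavelets in the plane can be deformed into each other exactly when their initial bundles are isomorphic, and when $N=3$ those with a localised scaling function can all be deformed to the tensor-product Haar wavelet. The two quincunx matrices behave differently from each other. For $\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$ there is one component for each Chern class, whereas for $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ every $\W_N$ is connected.
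\end{examples}

\section{Deformations to band-limited wavelets}\label{band}

Let $\W_N^{\mathcal S}$ and $\W_N^{c}$ be the sets of wavelets with $\psi_l\in\mathcal S(\R^n)$ and $\psi_l\in C_c^\infty(\R^n)$, with the topologies of those spaces. The wavelets in $\W_N^c$ are the band-limited ones, or those of Meyer type.

\begin{thm}\label{meyer}
Every continuous map from a compact metric space to $\W_N$ is homotopic to a continuous map into $\W_N^c$. If $N=q-1$, then the inclusions $\W_N^c\to\W_N^{\mathcal S}\to\W_N$ are weak homotopy equivalences.
\end{thm}

As a by-product, $\W_{q-1}^c$ is non-empty for every $A$; for $n=2$ this is due to Bownik and Speegle \cite{BS}, and the background is described in \cite[\S3]{BR}. The work is in the following proposition. Its last step replaces an almost nilpotent map by a nilpotent one, in the spirit of Shulman's work on nilpotent contractions \cite{Shu}.

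\begin{prop}\label{deform}
Every compact family of initial bundles $V$ has a deformation $V_t$, $0\leq t\leq1$, through initial bundles, such that the functions $d_{V_1}$ are supported in a fixed compact set. If $r=1$, there are constants such that $d_{V_t}(\xi)\leq C(1+|\xi|)^Cd_V(\xi)$ for all $t$, $\xi$ and $V$.
\end{prop}

\begin{proof}
We concatenate three deformations. All choices are uniform over the compact family.

\emph{Step 1: we arrange that $\delta_\xi\in V(\xi)$ for $\xi$ near $0$.} We use the low-pass filter given by the inclusion $U:V\to\sigma_*V$; the construction of $\Phi$ and Lemma~\ref{orth} do not involve the high-pass filter. For small $x$, let $e(x)$ be the normalisation of $P(x)\delta_x$. In $\sigma_*V(x)$, consider the unit vectors $a(x)=U(x)e(x)$ and $a'(x)=e(B^{-1}x)\in V(B^{-1}x)$. They agree at $0$, and so differ by $O(|x|)$. Let $\rho$ be a bump function which is $1$ near $0$ and is supported in $|x|\leq\eta$, and let $a_t$ be the normalisation of $a+t\rho(a'-a)$. Let $u_t$ be the unitary which sends $a$ to $a_t$, and which on $a^\perp$ is the polar part of the projection onto $a_t^\perp$; away from $0$ we put $u_t=1$.

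The isometry $U_t=u_tU$ satisfies $\|U_t(x)-U(x)\|\leq C\min(\eta,|x|)$, and so
\[
\|\phi_t(\xi)-\phi(\xi)\|\leq C\sum_{j\geq0}\min(\eta,\kappa^j|\xi|).
\]
For small $\eta$, \eqref{tails} shows that $\Phi_t$ is injective, and so $\Phi_tV$ is a path of initial bundles. For $x$ near $0$ we have $m_1(B^{-1}x)e(x)=e(B^{-1}x)$. Hence $\phi_1(x)e(x)=1$, and since $\Phi_1$ is isometric, $\Phi_1e(x)=\delta_x$.

If $r=1$, then $m_t=w_tm$ for smooth scalar functions $w_t$ on $\T^n$ with $w_t(0)=1$. Indeed, $m$ does not vanish near $0$, and at the other preimages of $x$ we have only rescaled the components of $a$. So $\phi_t(\xi)=\phi(\xi)\prod_{j\geq1}w_t(B^{-j}\xi)$, and the product grows at most polynomially.

\emph{Step 2: we make $V$ almost band-limited.} Now $\delta_\xi\in V(\xi)$ for all $\xi$ in a closed ball $\Omega$ about $0$, so multiplication by a function which is constant outside $\Omega$ maps $V$ into itself. Choose a smooth $\theta:\R^n\to[0,1]$ which is supported in $\Omega$ and is $1$ on $B^{-1}\Omega$. Put $\theta_j=\theta\circ B^{-j}$ and $c=\sum_{j\geq0}(1-\theta_j)$. Then $c$ is smooth, its derivatives of positive order are bounded, $c(\xi)\to\infty$ as $\xi\to\infty$, and $c=c\circ B^{-1}+1-\theta$. For $\beta\geq0$, the bundles $V^\beta=\exp(-\beta c)V$ satisfy
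\[
V^\beta=\exp(-\beta c\circ B^{-1})V\subset\exp(-\beta c\circ B^{-1})\sigma_*V=\sigma_*V^\beta.
\]
So they form a path of initial bundles, each containing $\delta_\xi$ for $\xi\in\Omega$.

Choose $b$ such that $\|v1_{\{c\leq b\}}\|\geq\|v\|/2$ for all $v\in V$, and $\ell\geq2$ such that $\{c<b+1\}\subset B^{\ell-2}\Omega$. Then
\begin{equation}\label{almost}
\|v1_{\R^n\setminus B^{\ell-2}\Omega}\|\leq2\exp(-\beta)\|v\|\quad\text{for }v\in V^\beta,
\end{equation}
and $d_{V^\beta}\leq4\exp(2\beta b)d_V$. The point is that $\ell$ does not depend on $\beta$.

For a bundle map $R:E\to\sigma_*E$, write $R^{(k)}=(\sigma_*^{k-1}R)\cdots(\sigma_*R)R$ and $R^{(0)}=1$. The norms $\|R^{(k)}\|$ are submultiplicative. So there exists $\tau>0$, depending only on $\ell$, such that the conditions $\|S\|\leq1$, $\|S^{(\ell)}\|\leq\tau$ and $\|R-S\|\leq\tau$ imply
\begin{equation}\label{close}
\|R^{(\ell)}\|\leq\tfrac12\quad\text{and}\quad\sum_{k\geq0}\|R^{(k)}-S^{(k)}\|\leq\tfrac12.
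\end{equation}
Choose $\lambda\geq\ell$ with $(8\ell+1)^2\lambda^{-1/2}\leq\tau$, and then $\beta$ with $2\exp(-\beta)\leq\lambda^{-\ell}$. We replace $V$ by $V^\beta$.

\emph{Step 3: we make $V$ band-limited.} Let $S:V\to\sigma_*V$ be multiplication by $1-\theta$. Then $S^{(k)}$ is multiplication by $\prod_{j<k}(1-\theta_j)$, so $\|S^{(\ell)}\|\leq\lambda^{-\ell}\leq\tau$ by \eqref{almost}.

Suppose that $R:V\to\sigma_*V$ is smooth, that $\|R-S\|\leq\tau$, and that $R\delta_\xi=0$ for $\xi\in B^{-1}\Omega$. Define
\[
\Psi_R=\sum_{k\geq0}\theta_kR^{(k)}:V\to H.
\]
By \eqref{close} and Leibniz's rule, the series converges with all derivatives and depends continuously on $R$. The sum for $\Psi_S$ telescopes to the inclusion, so $\|\Psi_Rv\|\geq\|v\|/2$. For $\xi\in B^{-1}\Omega$ we have $\Psi_R\delta_\xi=\delta_\xi$, and so $\sigma_*\Psi_R$ fixes $\delta_\xi$ for $\xi\in\Omega$. Therefore
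\[
\Psi_R=\theta+(\sigma_*\Psi_R)R=(\sigma_*\Psi_R)(\theta+R),
\]
and $\Psi_RV$ is an initial bundle. If also $R^{(k)}=0$ for some $k$, then $\Psi_RV$ is supported in $B^k\Omega$, and $\Psi_{(1-t)S+tR}V$ is the deformation we want.

To construct such an $R$, let $Q=\sum_{k<\ell}\lambda^{2k}S^{(k)*}S^{(k)}$. Then $1\leq Q\leq\lambda^{2\ell}$, and
\[
\lambda^2S^*(\sigma_*Q)S=Q-1+\lambda^{2\ell}S^{(\ell)*}S^{(\ell)}\leq Q.
\]
So $T=\log_\lambda Q$ has spectrum in $[0,2\ell]$, and $\|\lambda^{\sigma_*T/2}S\lambda^{-T/2}\|\leq\lambda^{-1}$. Let $\{\chi_i:i\in\Z\}$ be a smooth partition of unity on $\R$ with $\chi_i$ supported in $(\frac{i-1}4,\frac{i+1}4)$. Then $S$ is the sum of the maps $S_{ij}=\chi_i(\sigma_*T)S\chi_j(T)$ for $0\leq i,j\leq8\ell$, and
\[
\|S_{ij}\|\leq\lambda^{-(i-1)/8}\,\lambda^{-1}\,\lambda^{(j+1)/8}\leq\lambda^{-1/2}\quad\text{when }i\geq j-1.
\]
Thus $R:=\sum_{i\leq j-2}S_{ij}$ satisfies $\|R-S\|\leq\tau$. For $\xi\in B^{-1}\Omega$ we have $T\delta_\xi=0$, and hence $R\delta_\xi=0$. Since $\chi_{j'}\chi_i=0$ unless $j'\leq i+1$, the second index strictly decreases along any non-zero product of terms of $R$. So $R^{(8\ell)}=0$.

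If $r=1$, then $T$ is a scalar function, and $(1-t)S+tR$ is multiplication by a function lying between $0$ and $1-\theta$. So $\Psi_{(1-t)S+tR}$ is multiplication by a function with values in $[0,1]$, and in this step $d_V$ increases by a factor of at most $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{meyer}]
Apply Proposition~\ref{deform} to the bundles $V_\psi$. We carry the bases $\psi$ along the bundles $\sigma_*V_t\ominus V_t$ by projecting and orthonormalising on short intervals of $t$. By Proposition~\ref{initial}(b) this gives a homotopy $\psi_t$ in $\W_N$, and $|\psi_t(\xi)|^2\leq d_{V_t}(B^{-1}\xi)$. So the $\psi_1$ have a common compact support, and on such functions the topologies of $\Xi^\infty$ and $C_c^\infty$ agree.

Now let $r=1$. By \eqref{diag} and the estimate in Proposition~\ref{deform}, if the $\psi$ in a subfamily have a common compact support, or uniformly rapid decay, then so do the $\psi_t$. A bounded subset of $\Xi^\infty$ with uniformly rapid decay is bounded in $\mathcal S$, by interpolation on unit balls, and on bounded subsets of $\mathcal S$ the two topologies agree. So if a map of a disc into $\W_N$ is continuous into $\W_N^{\mathcal S}$ or $\W_N^c$ on the boundary, then the same is true throughout the homotopy, and at the end it is true on the whole disc. Hence both inclusions into $\W_N$ are weak equivalences, and so is the inclusion between them.
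\end{proof}

\begin{remark}
For $r>1$ our deformation need not preserve the Schwartz class. Every component of $\W_N$ still contains a band-limited wavelet, but we do not know whether $\W_N^{\mathcal S}\to\W_N$ is injective on homotopy groups.
\end{remark}

\section{Limits of compactly supported wavelets}\label{compact}

In this section ``compactly supported'' refers to the inverse Fourier transform. A trivialisation of $V_\psi$ gives one of $\sigma_*V_\psi$, as described before Corollary~\ref{product}, and turns $U_\psi$ into a \emph{polyphase matrix} $\T^n\to\mathrm U(qr)$.

We use two theorems about the ring $\mathcal R$ of trigonometric polynomials. Finitely generated projective $\mathcal R$-modules are free \cite{Swan}, and $SL_s(\mathcal R)$ is generated by elementary matrices for $s\geq3$ \cite{Sus}. (Read \cite{Read} uses algebraic $K$-theory in a similar way for Wannier functions.) We also need the following lemma, whose proof is the one given for $n=1$ in \cite[\S3.5]{PS}.

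\begin{lemma}\label{poly}
Every smooth null-homotopic map $\T^n\to\mathrm{SU}(s)$ is a $C^\infty$-limit of trigonometric polynomials with values in $\mathrm{SU}(s)$.
\end{lemma}

\begin{proof}
Let $G$ be the closure of the group of polynomial maps. By the Trotter product formula, the smooth $X:\T^n\to\mathfrak{su}(s)$ with $\exp(\R X)\subset G$ form a closed real subspace, which is invariant under conjugation by constant unitaries. It contains $X=aE_{12}-\bar aE_{21}$ whenever $a$ is a unimodular multiple of some $\epsilon_k$, because $X^3=-X$. Hence it contains $f(E_{12}-E_{21})$ for every real trigonometric polynomial $f$, and so it is everything. Exponentials generate the identity component.
\end{proof}

\begin{thm}\label{cs}
Suppose that $qr\geq3$ or $n\leq2$. For $\psi\in\W_N$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\psi$ is a limit in $\W_N$ of compactly supported wavelets;
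\item[(ii)] $\psi$ is joined by a path in $\W_N$ to a compactly supported wavelet;
\item[(iii)] $V_\psi$ has a trivialisation in which $U_\psi$ is homotopic to $\diag(\epsilon_k,1,\dots,1)$ for some $k\in\Z^n$.
\end{enumerate}
These wavelets fill exactly $|\det(1-qA^{-1})|$ components of $\W_N$.
\end{thm}

\begin{proof}
By Corollary~\ref{components}, (i) implies (ii), and (iii) depends only on the component. So to prove that (ii) implies (iii), we may assume that $\psi$ is compactly supported. Under our trivialisation of $H$, the compactly supported functions become the $\K$-valued trigonometric polynomials. The projections $Q_j$, $j\geq0$, enlarge supports by a bounded amount, so $P$ is an operator-valued trigonometric polynomial. Near $0$, $V_\psi(x)$ is spanned by $P(x)V_\psi(0)$, and so lies in a fixed finite-dimensional subspace of $\K$; by analyticity it does so everywhere. Thus the compactly supported sections of $V_\psi$ are the range of an idempotent matrix over $\mathcal R$, and have a basis.

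The compactly supported sections of $\sigma_*V_\psi$ now have two bases: one obtained by dilation, and one obtained by adjoining $\psi$. So in the resulting non-unitary trivialisation, $U_\psi\in GL_{qr}(\mathcal R)$, and its determinant is a multiple of some $\epsilon_k$. If $qr\geq3$, contracting elementary matrices gives a homotopy to $\diag(\epsilon_k,1,\dots,1)$. If $n\leq2$, such a homotopy exists because $SL_{qr}(\C)$ is $2$-connected. Polar decomposition gives (iii).

Suppose that (iii) holds, and write $\det U_\psi=\epsilon_k\exp(if)$ with $f$ smooth and real. After multiplying $\psi_N$ by a unimodular periodic function close to $1$, we may assume that $f$ is a trigonometric polynomial. The operator $L$ fixes the constants and is locally nilpotent on the trigonometric polynomials of mean zero, so we can solve $(qL-1)b=-f$. Acting by $g=\diag(\exp(ib),1,\dots,1)$ changes the trivialisation and makes $\det U_\psi=\epsilon_k$. By Lemma~\ref{poly}, $U_\psi$ is now a limit of polynomial unitaries. Multiplying these by constants close to $1$ restores the condition $U(0)e=e$. By Lemma~\ref{orth} they are eventually orthogonal, and their wavelets converge to $\psi$. For a polynomial filter, the frequencies of the functions $e^*M_j$ lie in a fixed compact set, so $\phi$ and the wavelet are compactly supported. This gives (i).

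Finally, every $k$ occurs in (iii) by Corollary~\ref{components}. Since $\det(\sigma_*g)(x)=\prod_{\sigma(y)=x}\det g(y)$, a change of trivialisation whose determinant is homotopic to $\epsilon_l$ changes $k$ by $(qA^{-1}-1)l$. For $g=\diag(\epsilon_l,1,\dots,1)$, the matrix $\sigma_*g$ has a single monomial entry in each row and column, so the new polyphase matrix is again of the kind in (iii). The components in question therefore correspond to the points of $\Z^n/(qA^{-1}-1)\Z^n$.
\end{proof}

\begin{example}
Take $n=3$, $A=2I$ and $N=7$, which lies outside the range of Theorem~\ref{index}. Here $\sigma_!$ is multiplication by $2^{3-i}$ on $\Lambda^i\Z^3$. The equation $\sigma_![V]=[V]+7$ forces the line bundle $V$ to be trivial, so every localised wavelet has a localised scaling function. The homotopy classes of polyphase matrices form the group $\Lambda^1\Z^3\oplus\Lambda^3\Z^3$, and changes of trivialisation act through $3\Lambda^1\Z^3$. So Corollary~\ref{components} gives
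\[
\pi_0(\W_7)\cong(\Z/3)^3\oplus\Z.
\]
By Theorem~\ref{meyer}, this also classifies the Schwartz wavelets and the wavelets of Meyer type. By Theorem~\ref{cs}, a wavelet is a limit in $\W_7$ of compactly supported wavelets exactly when its invariant in the summand $\Z$ vanishes.
\end{example}

\end{document}
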